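\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\pa}{\partial}
\newcommand{\va}{\varepsilon}
\newcommand{\lda}{\lambda}
\newcommand{\om}{\Omega}
\newcommand{\ud}{\,\mathrm{d}}

\begin{document}

\title{\textbf{Uniqueness and nondegeneracy of Delaunay boundary singularities in dimension three}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the Delaunay type solutions of the critical equation $-\Delta u=3u^5$ in a half space of $\R^3$ which vanish on the boundary except at one point. Up to dilations they form a single analytic curve, parametrized by the Pohozaev invariant, and all of them are nondegenerate. This gives a sharp form, in dimension three, of a conjecture of del Pino, Musso and Pacard.
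\end{abstract}

\section{Introduction}

By the work of Caffarelli-Gidas-Spruck \cite{CGS} and Korevaar-Mazzeo-Pacard-Schoen \cite{KMPS}, interior isolated singularities of $-\Delta u=u^{\frac{n+2}{n-2}}$ are modeled on the Fowler, or Delaunay, solutions. These are periodic in logarithmic variables. There is exactly one for each admissible value of the Pohozaev invariant, and each is nondegenerate. All of this can be read off from ODEs, because the solutions are radial.

For a boundary singularity of $-\Delta u=u^p$ with zero Dirichlet condition, Bidaut-V\'eron-Ponce-V\'eron \cite{BPV} showed that the model is a homogeneous solution when $\frac{n+1}{n-1}<p<\frac{n+2}{n-2}$. See del Pino-Musso-Pacard \cite{dMP} and Ao-Katayama-Wei \cite{AKW} for constructions of singular solutions. At the critical exponent, del Pino-Musso-Pacard conjectured that there is a one-parameter family of models, as in the interior. Xiong \cite{X} proved that singular solutions in the half space are axially symmetric, and obtained estimates for local solutions. Axial symmetry still leaves a PDE in two variables.

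In this paper we determine the conjectured family when $n=3$. Let $u\in C^2(\R^3_+)\cap C(\bar\R^3_+\setminus\{0\})$ be a positive solution of
\[
-\Delta u=3u^5\quad\mbox{in }\R^3_+,\qquad u=0\quad\mbox{on }\pa\R^3_+\setminus\{0\}.
\]
With $t=-\ln|x|$ and $\Delta=\pa_{tt}+\Delta_{\Sp^2}$, the function $U=|x|^{1/2}u$ satisfies
\begin{equation}\label{cyl}
\Delta U-\tfrac14U+3U^5=0\quad\mbox{in }\R\times\Sp^2_+,\qquad U=0\quad\mbox{on }\R\times\pa\Sp^2_+ .
\end{equation}
The Pohozaev invariant
\[
P(U)=\frac1{4\pi}\int_{\{t\}\times\Sp^2_+}\Big(U_t^2-|\nabla_{\Sp^2}U|^2-\tfrac14U^2+U^6\Big)
\]
does not depend on $t$. By \cite{BPV}, \eqref{cyl} has exactly one positive solution $\bar U$ independent of $t$. We write $\bar P=P(\bar U)<0$.

A positive solution of \eqref{cyl} is called a \emph{Delaunay solution} of half period $L>0$ if, after a translation in $t$,
\begin{equation}\label{del}
U_t=0\quad\mbox{for }t=0\mbox{ and }t=L,\qquad U_t<0\quad\mbox{for }0<t<L .
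\end{equation}
By unique continuation, $U$ is then even about $t=0$ and $t=L$, hence $2L$-periodic. In the interior problem, \eqref{del} describes precisely the nonconstant Fowler solutions.

\begin{thm}\label{thm1}
Every Delaunay solution satisfies $\bar P<P(U)<0$. For each $P\in(\bar P,0)$ there is exactly one Delaunay solution $U_P$ with Pohozaev invariant $P$, up to translations in $t$. With the normalization \eqref{del}, $U_P$ and its half period depend analytically on $P$. Moreover, $U_P\to\bar U$ uniformly as $P\to\bar P$, and $\max U_P\to\infty$ as $P\to0$.
\end{thm}

\begin{thm}\label{thm2}
Let $P\in(\bar P,0)$ and let $\phi$ be a solution of
\[
\Delta\phi-\tfrac14\phi+15U_P^4\phi=0\quad\mbox{in }\R\times\Sp^2_+,\qquad\phi=0\quad\mbox{on }\R\times\pa\Sp^2_+,
\]
with $\phi=O(e^{\va|t|})$ for every $\va>0$. Then $\phi$ is a linear combination of $\pa_tU_P$ and $\pa_PU_P$.
\end{thm}

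In particular, no secondary bifurcation of periodic solutions occurs along the family.

\begin{cor}\label{cor}
Let $L$ be the half period of $U_P$ and let $N\ge1$ be an integer. Any solution of \eqref{cyl} which has a period sufficiently close to $2NL$, and is sufficiently close to $U_P$ uniformly on that period, is a translate of some $U_{P'}$.
\end{cor}

The mere existence of Delaunay solutions follows from standard bifurcation theory. What is new here is uniqueness and nondegeneracy over the whole range of $P$. We do not prove that every positive solution of \eqref{cyl} is either $\bar U$ or a Delaunay solution. The restriction to $n=3$ is used mainly in Lemma \ref{star}.

The closest results we know concern other equations. Jin-Liao-Xiong \cite{JLX} classified singular harmonic functions with a critical Neumann condition. Their method rests on a spectral gap on the cross sections and on a universal bound for the solutions, and by Theorem \ref{thm1} there is no such bound here. Wei-Yang \cite{WY} classified the positive solutions of $\Delta u-u+u^3=0$ in $\R^2$ which decay in one direction. From their paper we take the idea of using the sign of mixed logarithmic derivatives. They also prove that the period is monotone, whereas our argument needs no information on the derivative of the period. Our way of combining Courant's theorem with Pohozaev type identities goes back to Lin \cite{Lin}.

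The paper is organized as follows. In section \ref{s2} we prove monotonicity properties, using total positivity in the sense of Karlin-Rinott \cite{KR}. In section \ref{s3} we attach to each of the sections $t=0$ and $t=L$ a flux function, which comes from the conformal invariance, and we estimate it on the boundary. The main step is in section \ref{s4}: we cut the half period along the zero curves of the two flux functions, and show that each of the two end pieces has Morse index one. In section \ref{s5} we conclude by compactness and continuation.

\section{Preliminaries}\label{s2}

In sections \ref{s2}--\ref{s4}, $U$ is a fixed solution satisfying \eqref{del}. Its odd extension to $\R\times\Sp^2$ solves the same equation and is analytic. By \cite[Proposition 1.1]{X}, $u$ depends only on $r=|x'|$ and $x_3$, and $\pa_ru<0$ for $r>0$. Thus $U=U(t,\theta)$, where $\theta\in[0,\frac\pi2]$ is the angle with the $x_3$ axis.

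Let $R=(0,L)\times(0,\frac\pi2)$. Its sides are $\ell_0=\{t=0\}$, $\ell_L=\{t=L\}$, the \emph{axis} $\{\theta=0\}$ and the \emph{equator} $\{\theta=\frac\pi2\}$. Functions on $R$ are identified with axially symmetric functions on the cylinder. Integrals over vertical segments are taken with $\mathrm{d}\mu=\sin\theta\ud\theta$, and integrals over regions with $\mathrm{d}\mu\ud t$. For $\om\subset R$, let $H(\om)$ be the space of $H^1$ functions on $\om$ which vanish on the equator. If $F$ vanishes on the equator, we write $F^\flat(t)=-F_\theta(t,\frac\pi2)$. Set
\[
V=15U^4,\qquad \LL=\Delta-\tfrac14+V,\qquad Q(\phi)=\int_R|\nabla\phi|^2+(\tfrac14-V)\phi^2 .
\]
Solutions of $\LL\phi=0$ are called Jacobi fields. One of them is $\psi=-U_t$. We put
\[
k_0=\psi_t(0,\cdot),\qquad k_L=-\psi_t(L,\cdot).
\]
By the Hopf lemma and its version at a corner, $\psi$ is comparable to $t(L-t)\cos\theta$ in $R$. Being positive, $\psi$ is the first Dirichlet eigenfunction of $R$. Hence
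\begin{equation}\label{stab}
Q(\phi)\ge0\quad\mbox{if }\phi\in H(R)\mbox{ vanishes on }\ell_0\cup\ell_L,\mbox{ with equality only for }\phi\in\R\psi .
\end{equation}
Define
\[
A=\sin\theta\,U_\theta+\tfrac12\cos\theta\,U,\qquad B=\tfrac12\sin\theta\,U-\cos\theta\,U_\theta .
\]
Differentiating $u$ and its Kelvin transform in $x_3$, we see that $e^{\pm t}(A\pm\cos\theta\,U_t)$ are Jacobi fields. Differentiating in $r$, we see that
\[
\zeta_\pm=e^{\pm t}(B\pm\sin\theta\,U_t)
\]
are positive solutions of $\LL_1\zeta=0$ for $0<\theta<\frac\pi2$, where $\LL_1=\LL-\sin^{-2}\theta$. Also $\LL_1U_\theta=0$.

\begin{lem}\label{signs}
The form $Q_1(\eta)=Q(\eta)+\int_R\eta^2\sin^{-2}\theta$ is positive for $0\ne\eta\in H(R)$. Moreover, in $R$,
\[
U_\theta\le0,\qquad (U^4)_{t\theta}\ge0,\qquad \psi^\flat\le\tfrac32\tanh t\;U^\flat .
\]
\end{lem}

\begin{proof}
Extend $\eta$ to an even $2L$-periodic function. Since $\nabla\ln\zeta_+$ is periodic, Picone's identity over one period gives $2Q_1(\eta)\ge\int|\nabla\eta-\eta\nabla\ln\zeta_+|^2$. The right side is positive, because $\zeta_+$ is not periodic.

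We apply this to the negative parts of three functions. The first is $-U_\theta$, which is nonnegative on the equator and satisfies the Neumann condition on $\ell_0\cup\ell_L$. We get $U_\theta\le0$.

The second is $U_{t\theta}$. It vanishes on $\ell_0\cup\ell_L$, is nonnegative on the equator, and satisfies $\LL_1U_{t\theta}=-60U^3U_tU_\theta\le0$. So $U_{t\theta}\ge0$, and hence $(U^4)_{t\theta}\ge0$.

The third is $\frac12(\zeta_+-\zeta_-)=\sinh t\,B-\cosh t\sin\theta\,\psi$. It is nonnegative on $\pa R$, hence in $R$. Since $B^\flat=\frac32U^\flat$, the last inequality follows.
\end{proof}

We call a function on $R$ \emph{increasing} if it is nondecreasing in both $t$ and $\theta$, and \emph{decreasing} if its negative is increasing.

\begin{lem}\label{tp}
Let $W$ be smooth on $\bar R$ with $W_{t\theta}\ge0$. Let $\HH=-\Delta+\frac14-W$, with the Dirichlet condition on the equator. On each of $\ell_0$ and $\ell_L$ impose either the Dirichlet condition or $\pa_\nu\phi+a(\theta)\phi=0$. Here $\nu$ is the outer normal, and $a\ge0$ is smooth, constant on $\ell_0$ and nonincreasing on $\ell_L$. Let $\chi>0$ be the first eigenfunction, with eigenvalue $\lda_1$. Then:
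\begin{itemize}
\item[(a)] $(\ln\chi)_{t\theta}\ge0$.
\item[(b)] If $g$ is bounded and increasing, so is $\chi^{-1}e^{-r\HH}(\chi g)$ for all $r>0$.
\item[(c)] If $g,h$ are bounded and increasing, then $\int_R\chi^2gh\int_R\chi^2\ge\int_R\chi^2g\int_R\chi^2h$.
\item[(d)] There is a second eigenfunction $\phi$ such that $\phi/\chi$ is decreasing.
\end{itemize}
\end{lem}

\begin{proof}
Let $\vee$ and $\wedge$ denote the coordinatewise maximum and minimum. Consider pairs of nonnegative functions such that
\begin{equation}\label{pair}
F_1(y\vee z)F_2(y\wedge z)\ge F_1(y)F_2(z),\qquad y,z\in R .
\end{equation}
This property is preserved when both functions are multiplied by $e^{rW}$.

Suppose first that $a=0$ on $\ell_L$, or that the condition there is the Dirichlet one. The heat kernel of $\Delta$ is then a product of two one-dimensional diffusion kernels, and each of them is totally positive \cite{KM}. The four functions theorem \cite{KR} states that if $f_1(y\vee z)f_2(y\wedge z)\ge f_3(y)f_4(z)$ for nonnegative $f_i$, then $\int f_1\int f_2\ge\int f_3\int f_4$ for any product measure. It shows that $e^{r\Delta}$ preserves \eqref{pair}. By the Trotter formula, so does $e^{-r\HH}$.

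A Robin condition on $\ell_L$ is a limit of Neumann problems with potentials $W-a(\theta)\delta_j(t)$, where the $\delta_j$ are nondecreasing and concentrate at $t=L$. These potentials also have nonnegative mixed derivative. So $e^{-r\HH}$ preserves \eqref{pair} in all cases.

Starting from the pair $(1,1)$ and letting $r\to\infty$ gives (a). Starting from $(\chi g,\chi)$, where we may assume $g\ge0$, gives (b). Item (c) is the FKG inequality \cite{KR}, which applies by (a).

Finally, a smooth function is a difference of increasing functions. So we can find a decreasing $g$ such that $\chi g$ is orthogonal to $\chi$ but not to the second eigenspace. Then $\phi=\lim_{r\to\infty}e^{-r(\HH-\lda_2)}(\chi g)$ satisfies (d).
\end{proof}

\begin{cor}\label{ratios}
The functions $\psi/U$ and $k_L/U(L,\cdot)$ are nonincreasing in $\theta$. For $0<t<L$, the function $k_L/\psi(t,\cdot)$ is nondecreasing in $\theta$. Furthermore,
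\begin{equation}\label{harn}
0\le-(\ln U^\flat)'\le\tfrac32\min\big\{\tanh t,\ \tanh\tfrac32(L-t)\big\}\qquad\mbox{on }[0,L].
\end{equation}
\end{cor}

\begin{proof}
Lemma \ref{tp}(a) applies to $\chi=U$ with $W=3U^4$, and to $\chi=\psi$ with $W=V$. This proves the monotonicity statements.

Let $m(t)=\int U\cos\theta\ud\mu$. Then $m''\le\frac94m$ and $m'(L)=0$, so $-m'/m\le\frac32\tanh\frac32(L-t)$. Since $\psi/U$ is smallest on the equator, $\psi^\flat/U^\flat\le-m'/m$. The other bound is in Lemma \ref{signs}.
\end{proof}

\begin{lem}\label{A}
The functions $A/U$ on $\ell_L$ and $A/k_0$ on $\ell_0$ are strictly decreasing in $\theta$. In particular, on each of these sides $A$ changes sign exactly once, from positive to negative.
\end{lem}

\begin{proof}
We have $A>0$ on the axis and $A=-U^\flat<0$ on the equator. On $\ell_L$, the equation gives
\begin{equation}\label{AU}
\Big(\frac AU\Big)_\theta=-\sin\theta\Big(\frac14+3U^4+\frac{k_L}U+\frac{U_\theta^2}{U^2}\Big)<0 .
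\end{equation}

For $c\in\R$, consider the Jacobi field $Y=\sinh t\,A+\cosh t\cos\theta\,U_t-c\psi$. It vanishes on $\ell_0$, is negative on the equator, and equals $\sinh L\,A$ on $\ell_L$. By \eqref{stab}, every nodal domain of $Y$ reaches a point of $\ell_L$ or of the equator where $Y\neq0$. Therefore $\{Y>0\}$ and $\{Y<0\}$ are both connected.

By the Jordan curve theorem, we cannot have $Y_t(0,\theta_1)<0<Y_t(0,\theta_2)$ with $\theta_1<\theta_2$. Since $Y_t=A-(\cos\theta+c)k_0$ on $\ell_0$ and $c$ is arbitrary, $A/k_0-\cos\theta$ is nonincreasing.
\end{proof}

\section{Flux functions and a boundary inequality}\label{s3}

We treat the two vertical sides together. Let $\ell$ be one of them, $\ell'$ the other, and $s\in[0,L]$ the distance to $\ell$. Set
\[
(k,\omega)=(k_0,1)\quad\mbox{if }\ell=\ell_0,\qquad (k,\omega)=(k_L,\,k_L/U)\quad\mbox{if }\ell=\ell_L .
\]
By Lemma \ref{A}, $\omega A/k$ is decreasing along $\ell$.

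For $\beta\ge0$, let $\HH_\beta$ be $-\LL$ with the condition $\pa_\nu\phi+\beta\omega\phi=0$ on $\ell$ and the Dirichlet condition on $\ell'$ and on the equator. Lemma \ref{tp} applies to $\HH_\beta$. Its first eigenvalue is negative, since the first Dirichlet eigenvalue is zero. We denote its first eigenfunction by $\chi_\beta>0$.

For a Jacobi field $\Theta$ which is smooth on $\bar R$, define its \emph{flux function}
\[
S_\Theta(s,\theta)=\int_0^\theta(\Theta\psi_s-\psi\Theta_s)\ud\mu .
\]
Then
\[
\pa_\theta S_\Theta=-\sin\theta\,\psi^2(\Theta/\psi)_s,\qquad \pa_sS_\Theta=\sin\theta\,\psi^2(\Theta/\psi)_\theta .
\]
In particular $\pa_sS_\Theta=\Theta\psi^\flat$ on the equator. Also $S_\Theta$ solves the planar equation $\mathrm{div}(\psi^{-2}\sin^{-1}\theta\,\nabla S)=0$, so it obeys the maximum principle. Near the axis, $\theta^{-2}S_\Theta$ is smooth and even in $\theta$. It solves an equation with principal part $\pa_{ss}+\pa_{\theta\theta}+\frac3\theta\pa_\theta$, which for $0<s<L$ is a regular elliptic equation in $\R\times\R^4$.

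The Jacobi field
\[
Z=\cosh s\,A+\sinh s\cos\theta\,U_s
\]
satisfies $Z=A$ and $Z_s=0$ on $\ell$. Let $T=S_Z$ and $\rho=U^\flat\psi^\flat$. On the equator,
\begin{equation}\label{Ts}
\pa_sT=-\cosh s\;\rho .
\end{equation}
Let $\tau=\int_\ell kA$ be the value of $T$ at the end of $\ell$ on the equator. The Jacobi field $\sinh(L-s)A-\cosh(L-s)\cos\theta\,U_s$ vanishes on $\ell'$. Computing its flux along the equator, we find
\begin{equation}\label{tau}
\tau=\int_\ell kA=\int_0^L\frac{\sinh(L-s)}{\sinh L}\,\rho\ud s>0 .
\end{equation}
Together with Lemma \ref{A}, this shows that $\int_0^\theta k_0A\ud\mu>0$ on $\ell_0$ and $\int_0^\theta k_LA\ud\mu>0$ on $\ell_L$, for all $\theta>0$. Hence, endpoints included,
\begin{equation}\label{Tsign}
\theta^{-2}T>0\quad\mbox{on }\ell,\qquad \theta^{-2}T<0\quad\mbox{on }\ell' .
\end{equation}

\begin{lem}\label{sine}
The function $\psi/\sin\frac{\pi t}L$ is nonincreasing in $t$. If $\ell=\ell_L$, so is $\chi_\beta/\sin\frac{\pi t}{2L}$.
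\end{lem}

\begin{proof}
Write either quotient as $\chi/\sigma$, where $-\LL\chi=\lda\chi$ and $\lda\le0$. The function $y=\sigma(\chi/\sigma)_t$ satisfies
\[
\big(\LL+\lda+2(\ln\sigma)''\big)y=-V_t\chi\ge0 .
\]
It is nonpositive on $\ell_0$, on $\ell_L$ and on the equator. Since $(\ln\sigma)''<0$, testing with $y^+$ and using \eqref{stab} gives $y^+=0$.
\end{proof}

The next lemma is the only quantitative step. For long periods we use the first expression for $\tau$ in \eqref{tau}, and for short periods the second.

\begin{lem}\label{star}
If $\ell=\ell_L$, then
\[
\tau\le U^\flat(L)\,I,\qquad\mbox{where }I=\int_0^L\sin\frac{\pi t}{2L}\,\psi^\flat(t)\ud t .
\]
\end{lem}

\begin{proof}
\emph{Case 1: $\pi^2/L^2\le23/4$.} We work on $\ell_L$ with the variable $x=\cos\theta$. Then $A=-(1-x^2)U'+\frac12xU$ and $\tau=\int_0^1kA\ud x$. Let $G$ solve
\[
((1-x^2)G')'=6G,\qquad G(0)=0,\quad G'(0)=1 .
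\]
The function $\hat\psi=\int_0^L\psi\sin\frac{\pi t}L\ud t$ satisfies $((1-x^2)\hat\psi')'\le(\frac14+\frac{\pi^2}{L^2})\hat\psi\le6\hat\psi$. So $\hat\psi/G$ is nonincreasing in $x$. By Corollary \ref{ratios}, so is $k/\hat\psi$. Thus $k/G$ is nonincreasing, with value $k^\flat$ at $x=0$. Let $x_*$ be the zero of $A$. Since $A<0$ for $x<x_*$ and $A>0$ for $x>x_*$,
\begin{equation}\label{c1}
\tau\le\frac kG(x_*)\int_0^1GA\ud x,\qquad 0\le\frac kG(x_*)\le k^\flat .
\end{equation}

Integrating by parts, $\int_0^1GA=\int_0^1UK$, where $K=(1-x^2)G'-\frac32xG$. Write $G=\sum_{j\ge0}g_jx^{2j+1}$. Then $g_0=1$ and $(2j+2)(2j+3)g_{j+1}=((2j+1)(2j+2)+6)g_j$, so $0<g_j\le\frac43$. It follows that
\[
K=1+\tfrac32x^2-\sum_{j\ge2}c_jx^{2j+2},\qquad 0<c_j=\Big(\frac32-\frac3{j+1}\Big)g_j\le2 .
\]
Hence $K\ge1$ on $[0,\frac12]$, and $K$ changes sign once in $(0,1)$.

Let $J(x)=\int_x^1yK(y)\ud y$. Testing the equation of $G$ with $1-x^2$ gives
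\[
J(0)=\int_0^1(\tfrac32x^2-1)G\ud x=\tfrac18 .
\]
Therefore $J\le\frac18$ on $[0,\frac12]$ and $J(\frac12)\le0$. Since $J$ first decreases and then increases to $J(1)=0$, we have $J\le0$ on $[\frac12,1]$.

Next, $z=U/x$ satisfies
\[
(x^2(1-x^2)z')'=x^2z\Big(\frac94-3U^4-\frac kU\Big).
\]
The last factor is nonincreasing in $x$, and $x^2(1-x^2)z'$ vanishes at $0$ and $1$. So $z'\ge0$. Integrating once more, we get $(1-x^2)z'\le\frac34xz$, and hence $z(\frac12)\le(\frac43)^{3/8}z(0)$. Consequently
\[
\int_0^1UK\ud x=\frac{z(0)}8+\int_0^1Jz'\ud x\le\frac{z(1/2)}8\le\frac{U^\flat(L)}6 .
\]
By \eqref{c1}, $\tau\le\frac16k^\flat U^\flat(L)$. On the other hand, Lemma \ref{sine} gives $\psi^\flat\ge\frac L\pi k^\flat\sin\frac{\pi t}L$, so
\[
I\ge\frac{4L^2}{3\pi^2}k^\flat\ge\frac{16}{69}k^\flat>\frac16k^\flat .
\]

\emph{Case 2: $\pi^2/L^2>23/4$.} Then $L<1.311$. By \eqref{tau}, it suffices to show that
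\[
E(t):=\ln\sin\frac{\pi t}{2L}+\ln\frac{\sinh L}{\sinh t}-\ln\frac{U^\flat(t)}{U^\flat(L)}\ge0\qquad\mbox{for }0<t\le L .
\]

Suppose $t=(1-y)L$ with $0\le y\le0.4$. By convexity, $-\ln\cos\frac{\pi y}2\le0.53y$. The second term of $E$ is at least $yL\coth L\ge y(1+L^2/4)$. By \eqref{harn},
\[
\ln\frac{U^\flat(t)}{U^\flat(L)}\le\ln\cosh\frac{3Ly}2\le0.45L^2y .
\]
So $E\ge y(0.47-0.2L^2)\ge0$.

Suppose $t=yL$ with $0<y\le0.6$, so that $t<0.8$. We use the first bound in \eqref{harn} on $[t,0.6L]$ and the second on $[0.6L,L]$. This gives
\[
\ln\frac{U^\flat(t)}{U^\flat(L)}\le\tfrac52\ln\cosh(0.6L)-\tfrac32\ln\cosh t .
\]
In this range,
\[
\tfrac32\ln\cosh t-\ln\frac{\sinh t}t\ge\frac{3t^2}4-\frac{t^4}8-\frac{t^2}6\ge\frac{t^2}2,\qquad \ln\frac{\sin(\pi y/2)}{\pi y/2}\ge-0.43y^2 .
\]
Therefore
\[
E\ge e(L)+\Big(\frac{L^2}2-0.43\Big)y^2,\qquad e(L)=\ln\frac{\pi\sinh L}{2L}-\tfrac52\ln\cosh(0.6L).
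\]
On $(0,1.311]$ we have $e'\le\frac L3-\frac32\tanh(0.6L)<0$. Moreover $e(1)>0.18$ and $e(1.311)>0.018$. If $L\le1$, then $E\ge0.18-0.43\cdot0.36>0$. If $L\ge1$, then $E\ge e(L)>0$.
\end{proof}

\begin{prop}\label{top}
For each choice of $\ell$ there is a smooth nondecreasing function $b(t)\ge0$, constant near $t=0$ and near $t=L$ and positive near $\ell'$, with the following property. For $\beta\ge0$, let
\[
S^\beta(s)=\int_s^Lb\,\chi_\beta^\flat\,\psi^\flat\ud s,\qquad c_\beta=\tau/S^\beta(0).
\]
Then $T\le c_\beta S^\beta$ on the equator.
\end{prop}

\begin{proof}
Let $\ell=\ell_0$. On the equator, $T$ decreases from $\tau$ to a negative value. Take $b=0$ where $T\ge0$, and $b=1$ near $t=L$. Where $T\ge0$, we then have $c_\beta S^\beta=\tau\ge T$.

Let $\ell=\ell_L$, and take $b=1$. Put $\sigma=\sin\frac{\pi t}{2L}$. By Lemma \ref{sine}, $\chi^\flat_\beta/\sigma$ is nondecreasing in $s$. Also $U^\flat$ is smallest at $t=L$. By Lemma \ref{star} and \eqref{Ts},
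\[
\tau-c_\beta S^\beta(s)=\tau\,\frac{\int_0^s\chi_\beta^\flat\psi^\flat}{\int_0^L\chi_\beta^\flat\psi^\flat}\le\frac\tau I\int_0^s\sigma\psi^\flat\le\int_0^sU^\flat\psi^\flat\le\tau-T(s,\tfrac\pi2).\qedhere
\]
\end{proof}

\section{A spectral gap and nondegeneracy}\label{s4}

A \emph{cut} is a smooth simple arc $\Sigma$ in $R$ which joins the axis to the equator, meets both orthogonally, and stays away from $\ell\cup\ell'$. Let $\om$ be the region between $\ell$ and $\Sigma$. On $H(\om)$ define
\[
Q_\om(\phi)=\int_\om|\nabla\phi|^2+(\tfrac14-V)\phi^2-\int_\Sigma\frac{\pa_\nu\psi}\psi\phi^2 ,
\]
where arc length on $\Sigma$ is weighted by $\sin\theta$. The coefficient $\pa_\nu\psi/\psi$ is smooth up to the ends of $\Sigma$, by orthogonality. Eigenfunctions of $Q_\om$ satisfy the Neumann condition on $\ell$. They belong to $C^1(\bar\om)$, as one sees by reflecting across $\ell$ and across the equator.

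We have $Q_\om(\psi,\phi)=-\int_\ell k\phi$, and in particular $Q_\om(\psi)=0$. If $\lda_2(Q_\om)>0$, then $Q_\om$ cannot be nonpositive on a plane. Hence
\begin{equation}\label{lor}
\lda_2(Q_\om)>0,\quad\int_\ell k\phi=0,\quad\phi\notin\R\psi\qquad\Longrightarrow\qquad Q_\om(\phi)>0 .
\end{equation}
If $\om\subset\om'$ are two such regions, Picone's identity gives
\[
Q_{\om'}(\phi)=Q_\om(\phi)+\int_{\om'\setminus\om}\psi^2|\nabla(\phi/\psi)|^2 .
\]
Thus $\lda_2(Q_\om)>0$ implies $\lda_2(Q_{\om'})>0$.

We shall study null eigenfunctions $\phi$ of $Q_\om$ and of $\HH_\beta$. In the second case we set $\om=R$ and $\Sigma=\ell'$; in the first we set $\beta=0$. Let $\Gamma$ be the path which starts at $\ell$, follows the axis, then $\Sigma$, and returns to $\ell$ along the equator. Let $\gamma$ be the part of $\Gamma$ after the axis.

The quotient $q=\phi/\psi$ extends continuously to $\Gamma$ without its endpoints, and $q=O(1/s)$. If $\Theta$ is a Jacobi field with $\Theta_s=0$ on $\ell$, Green's formula reads
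\begin{equation}\label{green}
\int_\gamma q\ud S_\Theta=\beta\int_\ell\omega\,\Theta\,\phi .
\end{equation}

\begin{lem}\label{mono}
Suppose that the second eigenvalue of $Q_\om$, or of $\HH_\beta$, is zero, with eigenfunction $\phi$. If $q(y_+)>0>q(y_-)$ for some points $y_+<y_-$ of $\Gamma$, then $q$ is nonincreasing along $\Gamma$.
\end{lem}

\begin{proof}
Double $\om$ and the quadratic form across $\ell$. Extend $\phi$ evenly and $\psi$ oddly. The first odd eigenvalue is zero, with eigenfunction $\psi$. So the doubled problem has exactly one negative eigenvalue, and $\phi-c\psi$ is a second eigenfunction for every $c\in\R$.

By Courant's theorem, $\phi-c\psi$ has two nodal domains. Hence it cannot have alternating signs near four points of the boundary of the doubled region. Near $y\in\Gamma$ its sign is that of $q(y)-c$. Near the mirror point $y'$ its sign is that of $q(y)+c$.

Take $c=0$. Three points of $\Gamma$ with alternating signs, together with the mirror image of the middle one, would form such a quadruple. So every point where $q>0$ precedes every point where $q<0$.

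Now suppose that $y_1<y_2$ and $q(y_1)<c<q(y_2)$, with $c\ne0$. If $c>0$, then $y_2<y_-$, and the points $y_1,y_2,y_-,y_+'$ have alternating signs. If $c<0$, then $y_+<y_1$, and the points $y_+,y_1,y_2,y_-'$ have alternating signs. Both are impossible.
\end{proof}

\begin{prop}\label{mixed}
We have $\lda_2(\HH_0)>0$.
\end{prop}

\begin{proof}
As $\beta\to\infty$, $\lda_2(\HH_\beta)$ tends to the second Dirichlet eigenvalue, which is positive. So it suffices to exclude $\lda_2(\HH_\beta)=0$ for $\beta\ge0$.

Suppose that this happens, and take an eigenfunction $\phi$ with $\phi/\chi_\beta$ decreasing. Green's formula with $\psi$ gives $\int_\ell k\phi=0$, and $\phi\not\equiv0$ on $\ell$ by unique continuation. Thus $\phi/\chi_\beta$ changes sign once along $\ell$, from positive to negative. It follows that $q\to+\infty$ at the start of $\Gamma$ and $q\to-\infty$ at its end. By Lemma \ref{mono}, $q$ is nonincreasing along $\Gamma$.

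Since $\omega A/k$ is decreasing along $\ell$, we have $\int_\ell\omega A\phi\ge0$. By \eqref{green},
\[
\int_\gamma q\ud T\ge0 .
\]
The function $F_\va=3\va^{-3}b(t)1_{\{\cos\theta<\va\}}$ is increasing, and $\int_R\chi_\beta\phi=0$. By Lemma \ref{tp}(c), $\int_R\chi_\beta\phi F_\va\le0$. Set $S^\beta=0$ on $\ell'$ and let $\va\to0$. We obtain
\[
\int_\gamma q\ud S^\beta=\int_0^Lb\,\chi_\beta^\flat\,\phi^\flat\ud s\le0 .
\]

Let $D=c_\beta S^\beta-T$. By Proposition \ref{top} and \eqref{Tsign}, $D\ge0$ on $\gamma$ and $D>0$ inside $\ell'$. Moreover $D$ vanishes at the start of $\gamma$ and is $O(s^2)$ at its end. Therefore
\[
0\ge\int_\gamma q\ud D=\int_\gamma D\,|\mathrm{d}q| ,
\]
so $q$ equals a constant $c$ on $\ell'$. Then $\phi-c\psi$ has zero Cauchy data on $\ell'$, and $\phi=c\psi$. This contradicts $\phi\not\equiv0$ on $\ell$.
\end{proof}

By Proposition \ref{mixed}, $\HH_0$ is invertible. So there is a unique Jacobi field $\Psi$ with
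\[
\Psi_s=0\ \mbox{ on }\ell,\qquad\Psi=0\ \mbox{ on }\ell',\qquad\Psi=-b\chi_0^\flat\ \mbox{ on the equator}.
\]
It is smooth on $\bar R$, by reflection across $\ell$ and $\ell'$.

\begin{lem}\label{Psi}
We have $S_\Psi=0$ on $\ell'$ and $S_\Psi=S^0$ on the equator. Moreover $S_\Psi\ge0$ on $\bar R$, and $\theta^{-2}S_\Psi>0$ for $0<s<L$, $0\le\theta\le\frac\pi2$.
\end{lem}

\begin{proof}
The first two assertions follow from the boundary values of $\Psi$.

Let $F_\va$ be as above, and let $\bar F_\va$ be its mean with weight $\chi_0^2$. Since $\lda_2(\HH_0)>0$,
\[
\HH_0^{-1}(\chi_0F_\va)=\frac{\bar F_\va}{\lda_1}\chi_0+\int_0^\infty e^{-r\HH_0}\big(\chi_0(F_\va-\bar F_\va)\big)\ud r .
\]
By Lemma \ref{tp}(b), the quotient of this function by $\chi_0$ is increasing. For $\varphi\in C^1(\bar R)$ vanishing on the equator, $\int_R\chi_0F_\va\varphi\to\int_0^Lb\chi_0^\flat\varphi^\flat$. By duality, $\HH_0^{-1}(\chi_0F_\va)\to-\Psi$ in distributions. So $\Psi/\chi_0$ is decreasing.

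Thus $\Psi$ changes sign at most once along $\ell$, from positive to negative, and $\int_\ell k\Psi=S^0(0)>0$. Hence $S_\Psi\ge0$ on $\ell$, and therefore on $\pa R$. Since $S^0>0$ for $s<L$, the rest follows from the strong maximum principle, applied to $\theta^{-2}S_\Psi$ near the axis.
\end{proof}

\begin{lem}\label{cut}
For $\kappa\ge0$, the zero set of $T_\kappa=T+\kappa S_\Psi$ in $R$ is a cut $\Sigma_\kappa$, which depends smoothly on $\kappa$. The region between $\ell$ and $\Sigma_\kappa$ is $\om_\kappa=\{T_\kappa>0\}$.
\end{lem}

\begin{proof}
The function $\theta^{-2}T_\kappa$ is positive on $\ell$ and negative on $\ell'$. On the open equator, $\pa_sT_\kappa<0$ and $\pa_\theta T_\kappa=0$. By the maximum principle, $\{T_\kappa>0\}$ and $\{T_\kappa<0\}$ are therefore connected.

Suppose that $\theta^{-2}T_\kappa$ vanishes together with its gradient at some point. Its leading Taylor term is a harmonic polynomial of degree at least two, in $\R^2$ if the point lies in $R$, and in $\R\times\R^4$ if it lies on the axis. So at least three sectors with alternating signs meet at that point. Joining two sectors of the same sign, we enclose a region of the opposite sign. This contradicts the maximum principle.

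Thus the zero set is a regular curve, and it is orthogonal to the axis by evenness in $\theta$. The maximum principle also excludes closed components, and arcs with both ends on the axis. As there is only one zero on the equator, the lemma follows.
\end{proof}

\begin{prop}\label{window}
For $\om_0=\{T>0\}$ we have $\lda_2(Q_{\om_0})>0$.
\end{prop}

\begin{proof}
Let $R_\va=R\cap\{s<L-\va\}$. On its cut, $-\pa_\nu\psi/\psi\ge\frac1{2\va}$ for small $\va$. Hence $\lda_2(Q_{R_\va})\to\lda_2(\HH_0)>0$ as $\va\to0$. Fix $\va$ with $\lda_2(Q_{R_\va})>0$. By Lemma \ref{Psi} and \eqref{Tsign}, $\om_\kappa\supset R_\va$ for large $\kappa$, and then $\lda_2(Q_{\om_\kappa})>0$. By continuity, it suffices to exclude $\lda_2(Q_{\om_\kappa})=0$ for $\kappa\ge0$.

Suppose that this happens, with eigenfunction $\phi$. Apply \eqref{green} to $Z+\kappa\Psi$. Its flux vanishes on $\Sigma_\kappa$ and is strictly monotone on the equator. By unique continuation, $q\not\equiv0$ on the part of $\gamma$ lying on the equator. So $q$ takes both signs there. Replacing $\phi$ by $-\phi$ if necessary, we conclude from Lemma \ref{mono} that $q$ is nonincreasing along $\Gamma$.

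Now apply \eqref{green} to $c_0\Psi-Z$, whose flux is $D=c_0S_\Psi-T$. On the equator $D\ge0$, by Proposition \ref{top}. Inside $\Sigma_\kappa$ we have $D=(c_0+\kappa)S_\Psi>0$. As before, $D$ vanishes at the start of $\gamma$ and is $O(s^2)$ at its end. Thus
\[
0=\int_\gamma q\ud D=\int_\gamma D\,|\mathrm{d}q| ,
\]
and $q$ is constant on $\Sigma_\kappa$. The boundary condition on $\Sigma_\kappa$ is $\pa_\nu q=0$. So $\phi$ is a multiple of $\psi$, by unique continuation. This contradicts the Neumann condition on $\ell$.
\end{proof}

\begin{prop}\label{key}
There is $c>0$ such that
\[
Q(\phi)\ge c\,\mathrm{dist}_{H^1(R)}(\phi,\R\psi)^2
\]
for all $\phi\in H(R)$ with $\int_{\ell_0}k_0\phi=\int_{\ell_L}k_L\phi=0$.
\end{prop}

\begin{proof}
Let $T^0$ and $T^L$ be the functions $T$ for $\ell=\ell_0$ and $\ell=\ell_L$. Let $\om^0$ and $\om^L$ be the sets where they are positive.

The function $T^L+\cosh L\;T^0$ vanishes on $\ell_0$ and on the axis. On $\ell_L$ it equals $-\sinh^2L\int_0^\theta k_LA\ud\mu\le0$. On the equator its $t$-derivative is $(\cosh(L-t)-\cosh L\cosh t)\rho\le0$. By the maximum principle it is negative in $R$. Hence $\om^0$ and $\om^L$ are disjoint, and Picone's identity gives
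\[
Q(\phi)=Q_{\om^0}(\phi)+Q_{\om^L}(\phi)+\int_{R\setminus(\om^0\cup\om^L)}\psi^2|\nabla(\phi/\psi)|^2 .
\]
By Proposition \ref{window} and \eqref{lor}, all three terms are nonnegative, and they all vanish only if $\phi\in\R\psi$. Under the two constraints, $Q(\phi)$ does not change when a multiple of $\psi$ is added to $\phi$. The estimate now follows from the compactness of the embedding $H^1\subset L^2$.
\end{proof}

If $\phi$ is an axially symmetric Jacobi field vanishing on the equator, the Wronskian
\[
w(\phi)=\int(\phi\psi_t-\psi\phi_t)\ud\mu
\]
is independent of $t$. In particular $w(\phi)=\int_{\ell_0}k_0\phi=-\int_{\ell_L}k_L\phi$.

\begin{prop}\label{nondeg}
Let $\phi$ be a Jacobi field on $\R\times\Sp^2_+$ which vanishes on the boundary and is $O(e^{\va|t|})$ for every $\va>0$. Then $\phi$ is axially symmetric. If $w(\phi)=0$, then $\phi\in\R\psi$.
\end{prop}

\begin{proof}
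Suppose first that $\phi$ is axially symmetric and $w(\phi)=0$. Let $R_j=\{jL<t<(j+1)L\}$, and set
\[
e_j=\mathrm{dist}_{H^1(R_j)}(\phi,\R\psi),\qquad E_N=\sum_{|j|\le N}e_j^2 .
\]
Proposition \ref{key} applies on each $R_j$. Summing and integrating by parts, we get
\[
cE_N\le\Big[\int\phi\phi_t\ud\mu\Big]_{t=-NL}^{t=(N+1)L}.
\]
On these two sections $\psi=0$ and $\int\phi\psi_t\ud\mu=0$. So each boundary term is unchanged when a multiple of $\psi$ is subtracted from $\phi$. Test the equation of the difference, on $R_{\pm N}$, with the difference times a cutoff function. This bounds the corresponding term by $Ce_{\pm N}^2$.

Hence $cE_N\le C(E_N-E_{N-1})$. So $E_N$ either vanishes for all $N$ or grows exponentially. The second alternative is excluded, and $\phi\in\R\psi$.

For general $\phi$, expand in a Fourier series in the azimuthal angle. A coefficient of order $j\ne0$ solves $(\LL-j^2\sin^{-2}\theta)\eta=0$. By Lemma \ref{signs} and compactness, the corresponding form is coercive on $H(R)$. The same summation argument, now with the full energy norm in place of $e_j$, shows that $\eta=0$.
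\end{proof}

\section{Compactness and proof of Theorem \ref{thm1}}\label{s5}

Let $\mathcal D$ be the set of pairs $(U,L)$ such that $U$ is a positive solution of \eqref{cyl} and \eqref{del} holds. We give $\mathcal D$ the topology of convergence of $L$ and of $U(L\,\cdot,\cdot)$ in $C^{2,\alpha}$. Multiplying the equation by $U$ on $\ell_L$, we find
\begin{equation}\label{Pneg}
P(U)=-\int_{\ell_L}\big(U^6+\tfrac12k_LU\big)<0 .
\end{equation}

\begin{lem}\label{compact}
There is an absolute constant $C$ such that, on $\mathcal D$,
\[
\max U\ge1/C,\qquad L\ge1/C,\qquad |P(U)|\le C(\max U)^{-2}.
\]
For each $\delta>0$, the half period $L$ is bounded on $\mathcal D\cap\{P\le-\delta\}$.
\end{lem}

\begin{proof}
Let $M=\max U=U(0,0)$. Testing \eqref{cyl} with $\cos\theta$ over a period gives $3M^4\ge\frac94$. Since the first Dirichlet eigenvalue of $R$ is zero, $\pi^2/L^2\le15M^4$.

Schoen's Harnack inequality (see Li-Zhang \cite{LZ}) states that a positive solution of $-\Delta u=3u^5$ in $B_{3r}\subset\R^3$ satisfies $\max_{B_r}u\cdot\min_{B_{2r}}u\le C/r$. We apply it at $(0,0,1)$ with $r=\frac14$. Since $u$ is superharmonic, Green's representation and the weak Harnack inequality give
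\[
\int_{B_{1/4}}u^5\le\frac CM,\qquad\int_{B_{1/4}}u^2\le\frac C{M^2}.
\]

By the gradient estimate, $U\ge M/2$ on a ball of radius $cM^{-2}$ around each point $(2jL,0)$. These balls are disjoint if $c$ is small. Each of those which lie in $B_{1/4}$ contributes at least $c'/M$ to the first integral. So their number is bounded, and $L\ge L_1$ for an absolute constant $L_1\in(0,\frac18)$. Since $U_\theta\le0$, the second integral gives $\int_{\{0<t<L_1\}}U^2\le CM^{-2}$.

If $\eta(t)$ vanishes at $0$ and $L$, then \eqref{stab} applied to $U\eta$ gives
\begin{equation}\label{test}
12\int_RU^6\eta^2\le\int_RU^2\eta'^2 .
\end{equation}
Fix $0\ne\eta\in C_c^\infty(0,L_1)$. Then $\int U^6\eta^2\le CM^{-2}$. Testing \eqref{cyl} with $U\eta^2$ gives $\int|\nabla U|^2\eta^2\le CM^{-2}$. Averaging the definition of $P$ against $\eta^2$, we obtain $|P|\le CM^{-2}$.

If $P\le-\delta$, then $U$ is bounded, and so are its derivatives. By \eqref{Pneg}, $\int_{\ell_L}U^6\ge c(\delta)$. By monotonicity the same holds on every section. Now \eqref{test} with $\eta=\sin\frac{\pi t}L$ gives $L\le C(\delta)$.
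\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
\emph{Step 1. $P$ is a local analytic coordinate on $\mathcal D$.} Let $X^{j,\alpha}$ be the space of axially symmetric $C^{j,\alpha}$ functions $W(y,\theta)$ on $(\R/2\mathbb Z)\times\Sp^2$ which are even in $y$ and odd across the equator. Define
\[
\mathcal F(W,L)=\Big(L^{-2}W_{yy}+\Delta_{\Sp^2}W-\tfrac14W+3W^5,\ P\big(W(\cdot/L,\cdot)\big)\Big),
\]
where $P$ is evaluated at $t=0$. This is an analytic Fredholm map of index zero from $X^{2,\alpha}\times\R_+$ to $X^{0,\alpha}\times\R$.

Let $(\dot W,\dot L)$ lie in the kernel of its derivative at a point of $\mathcal D$. Then
\[
\phi=\dot W(t/L,\theta)-\frac{\dot L}L\,t\,U_t
\]
is a Jacobi field, even in $t$ and of at most linear growth. The variation of $P$ equals $\int_{\ell_0}k_0\phi=w(\phi)$, so $w(\phi)=0$. By Proposition \ref{nondeg}, $\phi$ is a multiple of the odd function $\psi$. Hence $\phi=0$. Since $tU_t$ is not periodic, $\dot L=0$ and $\dot W=0$.

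So $\mathcal F$ is a local analytic diffeomorphism. The conditions $U>0$ and \eqref{del} persist for nearby solutions, because $U$ and $\psi$ are comparable to $\cos\theta$ and $t(L-t)\cos\theta$. Therefore each component of $\mathcal D$ is an analytic curve, parametrized by $P$ in an interval $(P_1,P_2)$. By \eqref{Pneg} and Lemma \ref{compact}, $-\infty<P_1<P_2\le0$.

\emph{Step 2. Solutions near $\bar U$.} Consider $\bar{\HH}=-\Delta_{\Sp^2}+\frac14-15\bar U^4$ on axially symmetric functions vanishing on the equator. Since $\bar{\HH}\bar U<0$, its first eigenvalue is negative. Write this eigenvalue as $-\pi^2/\bar L^2$, and let $\varphi_1>0$ be the eigenfunction.

Let $\bar A$ be the function $A$ associated with $\bar U$. Since $e^t\bar A$ is a Jacobi field, $\bar{\HH}\bar A=\bar A$. By \eqref{AU} with $k_L=0$, $\bar A$ has only one zero in $[0,\frac\pi2]$. By Sturm comparison, the second eigenvalue of $\bar{\HH}$ exceeds $1$.

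So the Crandall-Rabinowitz theorem \cite{CR} applies at $(\bar U,\bar L)$. The nearby solutions in $X^{2,\alpha}\times\R_+$ with $W\ne\bar U$ form one curve
\[
W=\bar U+r\varphi_1\cos\pi y+o(r),\qquad L=\bar L+o(1),\qquad 0<|r|<r_0 .
\]
Exactly those with $r>0$ belong to $\mathcal D$. Thus exactly one component of $\mathcal D$ accumulates at $(\bar U,\bar L)$.

\emph{Step 3. Continuation.} Take any component of $\mathcal D$, and let $P$ tend to an endpoint $P_i<0$ of its interval. By Lemma \ref{compact}, a subsequence converges to a pair $(U,L)$ with $U>0$, $P(U)=P_i$ and $U_t\le0$ in $R$.

By Step 1 this pair is not in $\mathcal D$, since otherwise the component would extend past $P_i$. By the strong maximum principle, $U_t\equiv0$, so $U=\bar U$. The first Dirichlet eigenvalue of $R$ is still zero in the limit, so $L=\bar L$. In particular $P_i=\bar P$.

It follows that $P_1=\bar P$ and $P_2=0$, and that the component converges to $(\bar U,\bar L)$ as $P\to\bar P$. By Step 2, $\mathcal D$ has exactly one component.

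\emph{Step 4. The limit $P\to0$.} Suppose that $\max U_P$ stays bounded along a sequence $P\to0$. A subsequence converges locally to a positive solution $U$ with $P(U)=0$. By \eqref{Pneg}, the half periods tend to infinity. So $U$ is even, and nonincreasing for $t>0$. Its limit as $t\to\infty$ is a $t$-independent solution with zero Pohozaev invariant, hence zero.

By the maximum principle, $U$ decays exponentially. Thus $u$ is a positive finite energy solution of the Dirichlet problem in the half space. By Esteban-Lions \cite{EL}, there is no such solution. Hence $\max U_P\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The Jacobi field $\pa_PU_P$ has at most linear growth. As in Step 1, $w(\pa_PU_P)=1$. By Proposition \ref{nondeg}, $\phi$ is axially symmetric, and $\phi-w(\phi)\pa_PU_P$ is a multiple of $\pa_tU_P$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
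Let $W^0=U_P(L\,\cdot,\cdot)$. Consider $\mathcal F$ on all $C^{2,\alpha}$ functions on $(\R/2N\mathbb Z)\times\Sp^2$ which are odd across the equator, and append to it the component $\int WW^0_y$. By Proposition \ref{nondeg}, the derivative of this map at $(W^0,L)$ is injective, as in Step 1. Its range is closed. So the map is injective near $(W^0,L)$.

A nearby periodic solution can be translated so that the appended component vanishes. It then has the same image as the Delaunay solution with the same Pohozaev invariant, and the two coincide.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKW} W. Ao, S. Katayama and J. Wei, \emph{Boundary singularities for the Lane-Emden equation}, arXiv:2611.09221.

\bibitem{BPV} M.-F. Bidaut-V\'eron, A. C. Ponce and L. V\'eron, \emph{Isolated boundary singularities of semilinear elliptic equations}, Calc. Var. Partial Differential Equations 40 (2011), 183--221.

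\bibitem{CGS} L. Caffarelli, B. Gidas and J. Spruck, \emph{Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. 42 (1989), 271--297.

\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, \emph{Bifurcation from simple eigenvalues}, J. Funct. Anal. 8 (1971), 321--340.

\bibitem{dMP} M. del Pino, M. Musso and F. Pacard, \emph{Boundary singularities for weak solutions of semilinear elliptic problems}, J. Funct. Anal. 253 (2007), 241--272.

\bibitem{EL} M. J. Esteban and P.-L. Lions, \emph{Existence and non-existence results for semilinear elliptic problems in unbounded domains}, Proc. Roy. Soc. Edinburgh Sect. A 93 (1982), 1--14.

\bibitem{JLX} T. Jin, Y. Liao and J. Xiong, \emph{Classification and asymptotics for the boundary Yamabe equation with an isolated singularity}, arXiv:2611.07636.

\bibitem{KM} S. Karlin and J. McGregor, \emph{Coincidence probabilities}, Pacific J. Math. 9 (1959), 1141--1164.

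\bibitem{KR} S. Karlin and Y. Rinott, \emph{Classes of orderings of measures and related correlation inequalities. I. Multivariate totally positive distributions}, J. Multivariate Anal. 10 (1980), 467--498.

\bibitem{KMPS} N. Korevaar, R. Mazzeo, F. Pacard and R. Schoen, \emph{Refined asymptotics for constant scalar curvature metrics with isolated singularities}, Invent. Math. 135 (1999), 233--272.

\bibitem{LZ} Y. Y. Li and L. Zhang, \emph{Liouville-type theorems and Harnack-type inequalities for semilinear elliptic equations}, J. Anal. Math. 90 (2003), 27--87.

\bibitem{Lin} C.-S. Lin, \emph{Uniqueness of least energy solutions to a semilinear elliptic equation in $\R^2$}, Manuscripta Math. 84 (1994), 13--19.

\bibitem{WY} J. Wei and W. Yang, \emph{Classification of positive solutions of the planar cubic Schr\"odinger equation decaying in one direction}, arXiv:2612.16302.

\bibitem{X} J. Xiong, \emph{The critical semilinear elliptic equation with isolated boundary singularities}, J. Differential Equations 263 (2017), 1907--1930; arXiv:1704.05651.

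\end{thebibliography}

\end{document}
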